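\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\sdd}{\operatorname{sdd}}

\title{Optimal Adjacency Labels for Symmetric-Difference Degeneracy\\ and Signed Tree Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has \emph{sd-degeneracy} at most $d$ if it can be reduced to one vertex by repeatedly deleting a vertex whose neighborhood differs from that of another vertex in at most $d$ places.
Bonnet, Duron, Sylvester, and Zamaraev gave $O(\sqrt{dn}\log^3 n)$-bit adjacency labels for such graphs on $n$ vertices, and a lower bound of $\Omega(\sqrt n)$.
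We show that the optimal length is $\Theta(\sqrt{dn})$ in the whole range $1\leq d\leq n$.
More precisely, there is an absolute constant $\kappa$, with $1.34<\kappa\leq 14$, such that the optimal length is $(\kappa+o(1))\sqrt{dn}$ whenever $d=o(n)$.

The earlier encoder needs an elimination order, which is NP-hard to find even for $d=1$.
We show that $O(\sqrt{dn})$-bit labels can nevertheless be computed from the graph alone, in deterministic polynomial time.
The same algorithm gives $O(\sqrt p)$-bit labels to every graph that has a signed tree model with $p$ transversal pairs, which is also optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{adjacency labeling scheme} distributes a graph among its vertices: each vertex receives a binary string, and any two strings reveal whether their owners are adjacent~\cite{KNR92}.
General $n$-vertex graphs need about $n/2$ bits per vertex~\cite{Moon65}.
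Graphs of degeneracy $d$ need only $O(d\log n)$ bits, since their vertices can be deleted one at a time so that each has at most $d$ remaining neighbors to remember.

Bonnet, Duron, Sylvester, and Zamaraev~\cite{BDSZ24} carried this deletion process over to dense graphs.
Call two distinct vertices \emph{$d$-twins} if at most $d$ other vertices are adjacent to one of them but not to the other.
A graph $G$ has \emph{sd-degeneracy} at most $d$, written $\sdd(G)\leq d$, if it can be reduced to a single vertex by repeatedly deleting a vertex that has a $d$-twin in the current graph.
This parameter is bounded on all classes of bounded degeneracy, twin-width, merge-width, flip-width, or symmetric difference; see~\cite{BGKM26}.
Graphs of low sd-degeneracy have small \emph{signed tree models}~\cite{BDSZ24}, and both notions have since been used in fast algorithms for shortest paths and matrix multiplication~\cite{BGKM26,BDPST26}.

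Let $L(n,d)$ be the optimal label length for $n$-vertex graphs of sd-degeneracy at most $d$.
The main theorem of~\cite{BDSZ24}, with the accompanying lower bound, states that for $d\geq1$,
\[
 L(n,d)=O(\sqrt{dn}\log^3 n) \qquad\text{and}\qquad L(n,d)=\Omega(\sqrt n).
\]
To our knowledge, these are the best published bounds.
They leave a polylogarithmic gap for fixed $d$, and do not determine the dependence on $d$.
There is also an algorithmic gap.
The labels are built from a deletion order, whereas deciding if $\sdd(G)\leq1$ is NP-complete~\cite{BDSZ24}.
Bonnet, Geniet, Kim, and Moon~\cite{BGKM26} ask whether sd-degeneracy can be efficiently approximated, even very coarsely.
Good orders can be found under stronger assumptions, such as linear neighborhood complexity~\cite{BDPST26}.

\medskip
\textbf{Our contribution.}
We first determine $L(n,d)$ up to a constant factor, for all values of $d$.

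\begin{theorem}\label{thm:order}
For all integers $1\leq d\leq n$,
\[
 \tfrac16\sqrt{dn}-1\;\leq\; L(n,d)\;\leq\; 14\sqrt{(d+1)n}+O(1).
\]
\end{theorem}

The scheme of~\cite{BDSZ24} balances a signed tree model.
Ours uses chaining, in the sense familiar from probability theory~\cite{Dudley67}.
Each vertex has a representative at every scale, and stores how two consecutive representatives differ.
It only needs this difference \emph{on the representatives of the finer scale}, and so the costs of the scales decay geometrically.

Next we show that $\sqrt{dn}$ is correct up to a single constant, the same for $d=1$ as for $d=n/\log n$.

\begin{theorem}\label{thm:limit}
There is an absolute constant $\kappa$, with $1.34<\kappa\leq14$, such that
\[
 L(n,d)=(\kappa+o(1))\sqrt{dn}
\]
as $n/d\to\infty$, uniformly over the integers $d\geq1$.
\end{theorem}

Equivalently~\cite{KNR92}, a smallest induced-universal graph for this family has $2^{(\kappa+o(1))\sqrt{dn}}$ vertices.
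The proof uses a block design to turn a good scheme for one pair $(n_0,d_0)$ into an almost equally good scheme for all pairs with $dn$ large.

Finally, no witness is needed to reach the optimal order of magnitude.

\begin{theorem}\label{thm:algo}
There is an adjacency labeling scheme for all graphs, with deterministic polynomial-time encoder and decoder, that has the following property for all $d,p\geq1$.
Given only an $n$-vertex graph $G$, the encoder outputs labels of length $O(\sqrt{dn})$ if $\sdd(G)\leq d$, and of length $O(\sqrt p)$ if $G$ has a signed tree model with at most $p$ transversal pairs.
\end{theorem}

The second bound is optimal too, because every $k$-vertex graph has a signed tree model with at most $\binom k2$ transversal pairs.
The encoder never finds a deletion order or a model.
It factorizes the adjacency matrix by semidefinite programming, and we show that the unknown model forces many of the resulting vectors to be close to each other.
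Close pairs then play the role of twins.
That factorizations of small norm yield short sketches, and sketches yield labels, is known from communication complexity~\cite{LS09,Harms20}.
We use a deterministic form of this idea, based on boosting~\cite{FS97} and on an algorithm of Alon and Naor~\cite{AN06}.

We do not determine the value of $\kappa$.
We also leave open whether a polynomial-time encoder that is given only the graph can attain this constant.

\medskip
\textbf{Organization.}
Section~\ref{sec:prelim} fixes conventions.
Section~\ref{sec:models} relates sd-degeneracy to two hereditary parameters, and Section~\ref{sec:chain} proves Theorem~\ref{thm:order}.
Theorems~\ref{thm:limit} and~\ref{thm:algo} are proved in Sections~\ref{sec:limit} and~\ref{sec:algo}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}

We write $[k]:=\{1,\dots,k\}$, and take logarithms in base 2.
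The adjacency matrix of the graph under discussion is denoted by $M$; its diagonal is zero.
For disjoint vertex sets $X,Y$, let $R_{XY}$ be the indicator matrix of $(X\times Y)\cup(Y\times X)$.

Consider a rooted full binary tree whose leaves are the vertices of $G$, and identify each node with the set of leaves below it.
A \emph{signed tree model}~\cite{BDSZ24} consists of such a tree and a set of unordered pairs of disjoint nodes, the \emph{transversal pairs}, each declared positive or negative.
No two pairs may have the form $XY,X'Y'$ with $X\subsetneq X'$ and $Y'\subsetneq Y$.
Hence, for vertices $u,v$, the pairs $XY$ with $u\in X$ and $v\in Y$ form a chain under inclusion.
It is required that $uv\in E(G)$ exactly when this chain is nonempty and its smallest member is positive.

An \emph{$\ell$-bit labeling scheme} for a family of graphs consists of a function, the \emph{decoder}, and an assignment of $\ell$-bit strings to the vertices of each graph in the family.
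On the labels of distinct vertices $u,v$, the decoder must return $M(u,v)$.
Requiring distinct labels, or a single decoder for all $n$ and $d$, changes $L(n,d)$ by only $O(\log n)$.
A field of variable length $x$ is delimited with $O(\log(x+2))$ extra bits, which our error terms absorb.
We use three standard facts.

\begin{observation}\label{obs:standard}
The following hold.
\begin{enumerate}
\item[(a)] If $N$ distinct graphs on the vertex set $[k]$ are isomorphic to induced subgraphs of members of a family with an $\ell$-bit scheme, then $\ell\geq(\log N)/k$.
\item[(b)] Graphs with at most $k\geq2$ vertices have labels of length $k/2+O(\log k)$~\textup{\cite{Moon65}}.
\item[(c)] For $N\geq2$ and real $0<\sigma\leq N$, a subset of $[N]$ of size at most $\sigma$ can be encoded in polynomial time with $\sigma\log(eN/\sigma)+O(\log N)$ bits.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), a graph on $[k]$ is determined by its $k$ labels.
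For (b), number the vertices cyclically, and let each store the order of the graph, its own number, and its adjacencies to the following half of the cycle.
For (c), write $N$, the size $i$ of the set, and its lexicographic rank among the $\binom Ni\leq(eN/i)^i$ sets of this size.
The last expression increases with $i\leq N$.
\end{proof}

A \emph{reduction} of $G$ to $G[X]$ is a map $\rho\colon V(G)\to X$ together with a string for each vertex $u$.
This string includes the number of $\rho(u)$ in a numbering of $X$, and the strings of $u$ and $v$ determine
\[
 M(u,v)-M(\rho(u),\rho(v))\pmod 2
\]
by a rule that does not depend on $G$.
The \emph{cost} of the reduction is the maximum length of a string.
Labels for $G[X]$ give labels for $G$: append the label of $\rho(u)$ to the string of $u$.
If $\rho(u)=\rho(v)$, the decoder sees this and uses the value $M(\rho(u),\rho(v))=0$.

\section{Corners and flip models}\label{sec:models}

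Deleting vertices can increase the sd-degeneracy.
We therefore work with two parameters that deletions cannot increase.
The first is convenient for building labels.
The second is needed where constant factors matter.

Order the vertices of $G$ as $1,\dots,n$, and border $M$ with a zero row and a zero column of index~0.
A \emph{corner} is a pair $(i,j)\in[n]^2$ at which
\[
 D(i,j):=M(i,j)-M(i-1,j)-M(i,j-1)+M(i-1,j-1)
\]
is nonzero.
Let $c(G)$ be the minimum number of corners over all orders.
Corners appear in the theory of twin-width~\cite{tww1}, and the sparsity of $D$ is used for matrix multiplication in~\cite{BGKM26}.
For a fixed order, let $W(u)$ be the number of corners in rows $1,\dots,u$.

A \emph{break} of a vector $z\in\mathbb R^n$ is an index $j\in[n]$ with $z_j\neq z_{j-1}$, where $z_0:=0$.
Neither deleting coordinates nor reducing an integer vector modulo 2 increases the number of breaks.
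A binary vector is determined by its breaks.

\begin{observation}\label{obs:corners}
For $a\leq b$, the vector $M(b,\cdot)-M(a,\cdot)$ has at most $W(b)-W(a)$ breaks.
Moreover, $c(H)\leq c(G)$ for every induced subgraph $H$ of $G$.
\end{observation}
\begin{proof}
The increment of this vector at $j$ is $\sum_{a<i\leq b}D(i,j)$.
If $H$ has vertices $s_1<\dots<s_k$ and $s_0:=0$, then the $(i,j)$-entry of its matrix $D$ is the sum of the original matrix $D$ over $(s_{i-1},s_i]\times(s_{j-1},s_j]$.
These rectangles are disjoint.
\end{proof}

A \emph{merge sequence} of a $k$-element set is a sequence of partitions $\mathcal P_1,\dots,\mathcal P_k$ that starts with singletons and merges two parts at each step.
The parts that occur are the nodes of a full binary tree.
A \emph{flip} is an unordered pair of distinct parts of the same $\mathcal P_i$.
A \emph{flip model} of $G$ is a merge sequence of $V(G)$ with a set $F$ of flips such that
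\[
 M\equiv\sum_{XY\in F}R_{XY}\pmod 2.
\]
Let $f(G)$ be the minimum of $|F|$, with value 0 for the graph without vertices.
Flip models are a parity version of the models constructed in~\cite[Lemma~3.1]{BDSZ24}.

To \emph{restrict} a flip model to $S\subseteq V(G)$, intersect all parts with $S$.
Then discard empty parts, repeated partitions, and flips with an empty side, and cancel equal flips in pairs.
This gives a flip model of $G[S]$.
Conversely, a new vertex can be merged last, with one flip between singletons for each of its edges.
This proves the following.

\begin{observation}\label{obs:flips}
For every vertex $v$ of $G$, we have $f(G-v)\leq f(G)\leq f(G-v)+|V(G)|$.
\end{observation}

The next lemma is a counted form of the conversions in~\cite{BDSZ24,BGKM26}.

\begin{lemma}\label{lem:convert}
Let $G$ be an $n$-vertex graph.
\begin{enumerate}
\item[(a)] If $G$ has a signed tree model with $p$ transversal pairs, then $c(G)\leq8p$.
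\item[(b)] If $\sdd(G)\leq d$, then $c(G)<8(d+1)n$, and $f(G[S])\leq dn+|S|$ for every $S\subseteq V(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the left-to-right order of the leaves of a tree, every node is an interval.
For disjoint nodes $X,Y$, the matrix $R_{XY}$ thus consists of two rectangles and has at most eight corners.
Since $D$ is linear in $M$, an integer combination of $p$ such matrices has at most $8p$ corners.

(a) Let $\chi(e)$ be 1 if the transversal pair $e$ is positive, and 0 otherwise.
Let $e^+$ be the smallest pair strictly containing $e$, and set $\chi(e^+):=0$ if there is none.
Telescoping along each chain gives $M=\sum_e(\chi(e)-\chi(e^+))R_e$.

(b) Let $v_1,\dots,v_n$ be a deletion order, and let $u_i$ be a $d$-twin of $v_i$ in $G[\{v_i,\dots,v_n\}]$.
Let $\pi_1$ be the identity on $V(G)$, and obtain $\pi_{i+1}$ from $\pi_i$ by replacing the value $v_i$ with $u_i$.
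The fibers of the maps $\pi_i$ form a merge sequence.
Put $M_i(a,b):=M(\pi_i(a),\pi_i(b))$, so that $M_1=M$ and $M_n=0$.
Then
\[
 M_i-M_{i+1}=\sum_{j>i}\bigl(M(v_i,v_j)-M(u_i,v_j)\bigr)\,R_{\pi_i^{-1}(v_i)\,\pi_i^{-1}(v_j)}.
\]
Apart from the term with $v_j=u_i$, at most $d$ coefficients are nonzero.
Summing over $i$ expresses $M$ with at most $(d+1)(n-1)$ terms, which bounds $c(G)$.
Modulo 2, the sum is a flip model.
Restrict it to a nonempty set $S$.
A term with $v_j=u_i$ survives only if step $i$ merges two parts that both meet $S$, and there are $|S|-1$ such steps.
\end{proof}

For a converse, we refine the interpolation idea of~\cite[Proposition~1.1]{BDSZ24}.

\begin{lemma}\label{lem:embed}
Let $H$ be a $k$-vertex graph, $d\geq1$, and $n\geq f(H)/d+2k$.
Then $H$ is an induced subgraph of an $n$-vertex graph of sd-degeneracy at most $d$.
\end{lemma}
\begin{proof}
To \emph{copy} a vertex means to add a new vertex with the same neighbors, and then change at most $d$ adjacencies of the new vertex.
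This preserves sd-degeneracy at most $d$, as the copy can be deleted first.
We show by induction on $k$ that a graph containing $H$, on at most $f(H)/d+2k$ vertices, can be obtained from one vertex by copying.
Further copies bring the order to $n$.

The case $k=1$ is clear.
Otherwise take an optimal flip model, whose first step merges $\{a\}$ and $\{b\}$.
Let $m_a$ and $m_b$ count the flips, other than $\{a\}\{b\}$, with side $\{a\}$ and with side $\{b\}$, respectively.
These flips belong to $\mathcal P_1$, so both their sides are singletons.
Discard all flips with side $\{a\}$ or $\{b\}$, and identify $a,b$ into one vertex $z$.
What remains is a flip model of a graph $H'$ with $H'-z=H-\{a,b\}$ and $f(H')\leq f(H)-m_a-m_b$.
On $V(H)\setminus\{a,b\}$, the neighborhood of $z$ differs from that of $a$ in $m_a$ places, and from that of $b$ in $m_b$ places.

Build a graph containing $H'$ by induction.
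Starting from $z$, make $\lfloor m_a/d\rfloor+1$ copies, each of the preceding one, so that the last has the adjacencies required of $a$.
Starting from $z$ again, make $\lfloor m_b/d\rfloor+1$ copies to obtain $b$.
These allow at least $m_b+1$ changes, so the adjacency to $a$ can also be set correctly.
At most $(m_a+m_b)/d+2$ vertices were added.
\end{proof}

\section{Chaining representatives}\label{sec:chain}

We now reduce a graph with $c$ corners to one of its induced subgraphs on $O(\sqrt c)$ vertices.
The cost falls as the subgraph is allowed to grow, which will matter again in Section~\ref{sec:limit}.

\begin{lemma}\label{lem:chain}
Let $c>c(G)$ be a real number, and let $k\geq\max(2,\sqrt c)$ be an integer.
Then $G$ has a reduction to an induced subgraph with at most $k$ vertices, of cost at most
\[
 \frac ck\left(\frac43\log\frac{k^2}{c}+6.4\right)+O(\log^2k).
\]
\end{lemma}
\begin{proof}
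Fix an order with $c(G)$ corners.
Let $k_j:=4^jk$, and let $h\geq0$ be the least integer with $k_h\geq c$.
Then $h=O(\log k)$ and $k_h\leq4k^2$.
For $0\leq j\leq h$, classify the vertices $u$ by the value of $\lfloor k_jW(u)/c\rfloor$.
Let $u_j$ be the first vertex in the class of $u$, and let $X_j$ be the set of these representatives.
Each classification refines the previous one, so $X_j\subseteq X_{j+1}$.
Also $|X_j|\leq k_j$.
We set $\rho(u):=u_0$.

For $j<h$, define a binary vector indexed by $X_{j+1}$:
\[
 \delta_{j,u}(x):=M(u_{j+1},x)-M(u_j,x)\bmod 2.
\]
The vertices $u_j\leq u_{j+1}$ lie in the same class at level $j$.
By Observation~\ref{obs:corners}, $\delta_{j,u}$ has fewer than $c/k_j$ breaks.
The string of $u$ contains the rank of $u_0$ in $X_0$.
For each $j<h$, it also contains the ranks of $u_j$ and $u_{j+1}$ in $X_{j+1}$, and the breaks of $\delta_{j,u}$ as a subset of $[k_{j+1}]$.

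We have $W(u)-W(u_h)<c/k_h\leq1$, so $u$ and $u_h$ have equal rows.
As $M$ is symmetric, $M(u,v)=M(u_h,v_h)$, and
\[
 M(u_{j+1},v_{j+1})-M(u_j,v_j)\equiv\delta_{j,u}(v_{j+1})+\delta_{j,v}(u_j)\pmod2.
\]
The right-hand side can be read from the strings of $u$ and $v$.
Summing over $j<h$ gives $M(u,v)-M(u_0,v_0)$ modulo 2.

By Observation~\ref{obs:standard}(c), the cost is at most $O(\log^2k)$ plus
\[
 \sum_{j\geq0}\frac{c}{4^jk}\log\frac{4^{2j+1}ek^2}{c}
 =\frac ck\left(\frac43\log\frac{k^2}{c}+\frac43\log(4e)+\frac{16}9\right).
\]
The last two terms in the parentheses sum to less than $6.4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $k:=\lceil4\sqrt{8(d+1)n}\,\rceil$ and $c:=k^2/16$.
By Lemma~\ref{lem:convert}(b), Lemma~\ref{lem:chain} applies to every $n$-vertex graph of sd-degeneracy at most $d$.
Label the resulting subgraph by Observation~\ref{obs:standard}(b).
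The total length is at most
\[
 \frac k{16}\left(\frac{16}3+6.4\right)+\frac k2+O(\log^2k)\leq1.235\,k+O(1)\leq14\sqrt{(d+1)n}+O(1).
\]

For the lower bound, let now $k:=\lfloor\sqrt{dn}/3\rfloor$; we may assume $k\geq1$.
Every graph $H$ on $[k]$ has $f(H)\leq\binom k2$.
As $d\leq n$, this gives $f(H)/d+2k\leq n/18+2n/3\leq n$.
By Lemma~\ref{lem:embed} and Observation~\ref{obs:standard}(a), $L(n,d)\geq(k-1)/2\geq\sqrt{dn}/6-1$.
\end{proof}

\section{The leading constant does not depend on $d$}\label{sec:limit}

Define
\[
 \kappa:=\liminf_{n/d\to\infty}\frac{L(n,d)}{\sqrt{dn}},
\]
where $n$ and $d$ range over the positive integers.
Letting also $d\to\infty$ in Theorem~\ref{thm:order} gives $\kappa\leq14$.
We prove that the limit superior is at most $\kappa$, and then that $\kappa>1.34$.

Here is the plan.
Lemma~\ref{lem:chain} leaves, at small cost, a graph with $O(\sqrt{dn})$ vertices and at most about $dn$ flips.
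We cover most of its vertex pairs by $t^2$ blocks of bounded size, with each vertex in $t$ blocks.
A typical block needs at most about $dn/t^2$ flips, and can be labeled by one fixed scheme.
Each vertex then pays about $t\cdot\kappa\sqrt{dn/t^2}$ bits.

\subsection{Sampling a flip model}

If vertices are sampled independently with probability $1/t$, a flip with large sides survives with probability far above $1/t^2$.
We avoid this by sampling connected parts of the tree.

\begin{lemma}\label{lem:sample}
Let $q,t,b$ be positive integers, $s:=qb$, and let $H$ have at most $ts/2$ vertices.
Then $V(H)$ can be partitioned into possibly empty \emph{pieces} $P_{g,a}$, for $g\in[q]$ and $a\in\mathbb Z_t$, each of size at most $b$, with the following property.
If $a_1,\dots,a_q\in\mathbb Z_t$ are independent and uniform, and $S:=\bigcup_gP_{g,a_g}$, then
\[
 \mathbb E\,f(H[S])\leq\frac{f(H)}{t^2}+\frac{2s^2}q+4qs
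 \qquad\text{and}\qquad
 \operatorname{Var}f(H[S])\leq\frac{s^4}q.
\]
\end{lemma}
\begin{proof}
The tree of an optimal flip model has fewer than $qtb$ nodes.
While at least $b$ nodes remain, take a lowest node whose remaining subtree has at least $b$ nodes, and detach that subtree.
Together with the remainder, this partitions the tree into at most $qt$ connected \emph{clusters} of at most $2b-1$ nodes.
Each cluster contains at most $b$ leaves of the tree, and these form a piece.
Add empty clusters if needed, and index the clusters arbitrarily by $[q]\times\mathbb Z_t$.
Call those of index $(g,a_g)$ \emph{selected}.

Restrict the model to $S$, and distinguish three kinds of original flips.
\begin{enumerate}
\item[(i)] The two sides are nodes of distinct selected clusters.
Two given distinct clusters are both selected with probability at most $1/t^2$.
So the expected number of these flips is at most $f(H)/t^2$.
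\item[(ii)] The two sides are nodes of the same selected cluster.
There are at most $q\binom{2b}2\leq2s^2/q$ such flips.
\item[(iii)] Some side $X$ is a node of no selected cluster.
Each selected cluster is connected and avoids the node $X$, so its piece is contained in $X$ or disjoint from $X$.
Thus $X\cap S$ is a union of selected pieces.
The nodes of the restricted tree that are such unions form a laminar family on at most $q$ pieces, so there are fewer than $2q$ of them.
The restricted tree has fewer than $2s$ nodes.
Hence these flips give at most $4qs$ distinct flips after restriction.
\end{enumerate}
This proves the first bound.

By Observation~\ref{obs:flips}, adding the piece $P_{g,a_g}$ to the other selected pieces increases $f$ by an amount between $0$ and $bs=s^2/q$.
So changing one $a_g$ changes $f(H[S])$ by at most $s^2/q$.
By the Efron--Stein inequality~\cite{ES81}, a function of $q$ independent variables with this property has variance at most $q(s^2/q)^2$.
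\end{proof}

\subsection{Construction of the labels}

\begin{proposition}\label{prop:upper}
Let $0<\eps<1$. If $dn$ is large enough, then
\[
 L(n,d)\leq\bigl((\kappa+\eps)\sqrt{1+4\eps}+12\eps\bigr)\sqrt{dn}.
\]
\end{proposition}
\begin{proof}
Put $m:=dn$, and let $G$ have $n$ vertices and sd-degeneracy at most $d$.
Apply Lemma~\ref{lem:chain} with $c:=16m$ and $k:=\lfloor K\sqrt m\rfloor$, where $K=K(\eps)\geq5$ is a large constant.
For large $m$, this reduces $G$ at cost at most $\eps\sqrt m$ to an induced subgraph $H$ with at most $K\sqrt m$ vertices.
By Lemma~\ref{lem:convert}(b), $f(H)\leq m+K\sqrt m$.
It remains to label $H$.

\medskip\noindent\emph{Parameters.}
Set $\delta:=\eps/K$ and $q:=\lceil81K^6/\eps^4\rceil$.
By the definition of $\kappa$, we can fix $n_0,d_0$ such that
\[
 \ell_0:=L(n_0,d_0)\leq(\kappa+\eps)\sqrt{d_0n_0}
 \qquad\text{and}\qquad
 r:=\sqrt{\frac{d_0n_0}{1+4\eps}}\geq\frac{24Kq}{\eps}\,d_0.
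\]
The second condition only asks that $n_0/d_0$ be large.
Let $b:=\lceil2Kr/q\rceil$ and $s:=qb$, so that $2Kr\leq s\leq3Kr$.
All these numbers depend on $\eps$ alone.
Finally, let $t$ be the least prime with $t\geq\sqrt m/r$.
By the prime number theorem, $rt=(1+o(1))\sqrt m$, and $t>q$ for large $m$.

\medskip\noindent\emph{Good sets.}
Since $ts/2\geq K\sqrt m$, Lemma~\ref{lem:sample} applies.
For large $m$, its random set $S$ satisfies
\[
 \mathbb E\,f(H[S])\leq(1+o(1))r^2+\frac{18K^2r^2}{q}+12Kqr\leq(1+2\eps)r^2,
\]
and the variance is at most $81K^4r^4/q\leq\delta^2\eps^2r^4$.
Call $S$ \emph{good} if $f(H[S])\leq(1+3\eps)r^2$, and \emph{bad} otherwise.
By Chebyshev's inequality, $S$ is bad with probability at most $\delta^2$.
If $S$ is good, then
\[
 \frac{f(H[S])}{d_0}+2|S|\leq\frac{(1+3\eps)r^2}{d_0}+6Kr\leq\frac{(1+4\eps)r^2}{d_0}=n_0.
\]
By Lemma~\ref{lem:embed}, $H[S]$ then has $\ell_0$-bit labels under one fixed decoder.

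\medskip\noindent\emph{Blocks.}
For $g\in[q]$, call $\bigcup_aP_{g,a}$ a \emph{group}.
For $(x,y)\in\mathbb Z_t^2$, the \emph{block} of index $(x,y)$ consists of the pieces $P_{g,gx+y}$ with $g\in[q]$.
Every piece lies in $t$ blocks.
As $t>q$ is prime, two pieces of different groups lie in exactly one common block.

Renumber the pieces within each group by independent uniform permutations.
Each block is then distributed as $S$, so we can fix a renumbering with at most $\delta^2t^2$ bad blocks.
Call a piece, and each of its vertices, \emph{exceptional} if it lies in more than $\delta t$ bad blocks.
There are at most $q\delta^2t^2/(\delta t)=\delta qt$ exceptional pieces, hence at most $\delta ts$ exceptional vertices.

\medskip\noindent\emph{Labels.}
A vertex $u$ of $H$ stores the following.
\begin{enumerate}
\item The index of its piece, its position in the piece, and whether it is exceptional; if it is, also its rank among the exceptional vertices.
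\item Its adjacencies to all exceptional vertices, in at most $\delta ts$ bits.
\item Its adjacencies to its own group, in $tb\leq\delta ts$ bits.
\item If $u$ is not exceptional, one field for each of its $t$ blocks, in the order of $x$.
The first bit tells whether the block is good.
It is followed by the $\ell_0$-bit label of $u$ in the block if so, and otherwise by $s$ bits listing the adjacencies of $u$ to the block.
\end{enumerate}
In items 3 and 4, adjacency lists reserve $b$ positions per piece, and the fields need no delimiters.

Item 2 settles a pair with an exceptional vertex, and item 3 settles a pair within a group.
For any other pair, the decoder computes the common block from item 1 and uses item 4.
The length is at most
\[
 t(\ell_0+1)+3\delta ts+O(\log m)\leq\bigl((\kappa+\eps)\sqrt{1+4\eps}+10\eps\bigr)rt+O(\log m),
\]
since $1\leq\eps r$ and $\delta s\leq3\eps r$.
Adding the cost of the reduction proves the proposition.
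\end{proof}

\subsection{A lower bound on the constant}

\begin{proposition}\label{prop:lower}
We have $L(n,1)\geq\bigl(\log(512/27)/\sqrt{10}-o(1)\bigr)\sqrt n$ along an infinite sequence of values of $n$.
\end{proposition}
\begin{proof}
On $[k]$, use the merge sequence $\mathcal P_i=\{[i],\{i+1\},\dots,\{k\}\}$.
To bits $z_{ij}$, for $1\leq i<j\leq k$, associate the graph with adjacency matrix $\sum z_{ij}R_{[i]\{j\}}$ modulo 2.
For $i<j$, its $(i,j)$-entry is $z_{ij}+z_{i+1,j}+\dots+z_{j-1,j}$, so distinct choices of bits give distinct graphs.

List the bits by increasing $j$ and then increasing $i$, and let $p:=\lfloor\binom k2/5\rfloor$.
Consider the strings obtained by concatenating, in any order, $3p$ words $0$ and $p$ words from $\{10,11\}$, and padding with zeros.
These words form a prefix code, so there are $\binom{4p}p2^p=(512/27)^{p-o(p)}$ such strings.

The two bits of a word $11$ have the same index $j$, except for at most $k$ words.
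When they do, their two flips can be replaced by one, because $R_{[i]\{j\}}+R_{[i+1]\{j\}}\equiv R_{\{i+1\}\{j\}}\pmod2$.
So all these graphs have $f\leq p+k$.
By Lemma~\ref{lem:embed}, each is an induced subgraph of a graph of sd-degeneracy at most 1 on $n:=p+3k$ vertices.
We have $p=(1-o(1))n$ and $k=(1+o(1))\sqrt{10n}$, and conclude by Observation~\ref{obs:standard}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Letting $\eps\to0$ in Proposition~\ref{prop:upper} shows that $L(n,d)/\sqrt{dn}\to\kappa$ as $n/d\to\infty$.
Proposition~\ref{prop:lower} then gives $\kappa\geq\log(512/27)/\sqrt{10}>1.34$, and we saw that $\kappa\leq14$.
\end{proof}

\section{Optimal labels can be computed without a witness}\label{sec:algo}

In this section, an order with few corners is used only in the analysis.
The algorithm repeatedly removes a constant fraction of the vertices.
When about $K\sqrt{c(G)}$ vertices remain, one such step costs roughly $\sqrt{c(G)/K}$ bits, up to factors of $\log K$.
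These costs are again summable.

\subsection{Factorizations reveal close pairs}

A \emph{factorization} of a real $k\times k$ matrix $A$ consists of vectors $x_u,y_v$ with $A(u,v)=\langle x_u,y_v\rangle$ and $\|y_v\|\leq1$.
Its \emph{size} is $(\frac1k\sum_u\|x_u\|^2)^{1/2}$, and $\nu(A)$ is the infimum of the sizes.
This is a known averaged version of the $\gamma_2$ norm; see~\cite{ENU20}.
It satisfies
\begin{equation}\label{eq:triangle}
 \nu(A+A')\leq\nu(A)+\nu(A').
\end{equation}
Indeed, given factorizations of sizes $a,a'>0$, put $\lambda:=a/(a+a')$.
The vectors $(x_u/\sqrt\lambda,\,x'_u/\sqrt{1-\lambda})$ and $(\sqrt\lambda\,y_v,\,\sqrt{1-\lambda}\,y'_v)$ factorize $A+A'$ with size $a+a'$.

\begin{observation}\label{obs:sdp}
Given a $k\times k$ adjacency matrix $M$, one can compute in deterministic polynomial time a rational Gram matrix of a factorization of size at most $\nu(M)+1$.
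\end{observation}
\begin{proof}
We minimize $\operatorname{tr}(P)/k$ over the pairs $(P,Q)$ such that $\left(\begin{smallmatrix}P&M\\M&Q\end{smallmatrix}\right)$ is positive semidefinite and $Q$ has diagonal entries at most 1.
Adding the constraint $\operatorname{tr}(P)\leq9k^3$ bounds the feasible region.
The region still contains the ball of radius $1/4$ around $(8k^2I,I/2)$, and the optimum is unchanged.
So the ellipsoid method~\cite{GLS88} finds a feasible rational point of value at most $\nu(M)^2+1$.
\end{proof}

The following bound comes from the usual decomposition into dyadic intervals, stopped at the scale of the average distance between breaks.

\begin{lemma}\label{lem:dyadic}
Let $A$ be a $k\times k$ matrix with entries in $[-1,1]$, whose rows have at most $sk$ breaks in total, where $1\leq s\leq k$.
Then $\nu(A)\leq(3+\log(k/s))\sqrt s$.
\end{lemma}
\begin{proof}
Let $h:=\lceil\log(k/s)\rceil$.
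For each level $0\leq i\leq h$, cut $[k]$ into consecutive intervals of length $2^i$, the last one possibly shorter.
Use one coordinate for each interval of each level.
Let $y_v$ be the indicator vector of the $h+1$ intervals containing $v$, divided by $\sqrt{h+1}$.

Consider a row $u$ with $b_u$ breaks.
Start with the at most $2s$ intervals of level $h$, and split an interval into those of the next lower level whenever the row is not constant on it.
At most $b_u$ intervals are split at each level, so we end with at most $2s+hb_u$ intervals.
On each of them, give $x_u$ the value of the row multiplied by $\sqrt{h+1}$; its other coordinates are zero.
Then $\langle x_u,y_v\rangle=A(u,v)$, and the average of $\|x_u\|^2$ is at most $(h+1)(h+2)s$.
\end{proof}

We come to the main lemma of this section.
Its conclusion concerns every nearly optimal factorization, and does not mention an order.

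\begin{lemma}\label{lem:close}
Let $H$ be a $k$-vertex graph and $q$ an integer with $c(H)<q^2$.
Suppose that $K:=k/q$ satisfies $2\leq K\leq q$.
In every factorization of $M$ of size at most $\nu(M)+1$, there are at least $k/6$ disjoint pairs of vertices $a,b$ with
\[
 \|x_a-x_b\|^2=O\bigl(qK^{-1/2}\log^2K\bigr).
\]
\end{lemma}
\begin{proof}
Fix an order with fewer than $q^2$ corners.
We first bound $\nu(M)$.
Let $\hat u$ be the first vertex with the same value of $\lfloor W(\cdot)/q\rfloor$ as $u$, and put $M_0(u,v):=M(\hat u,v)$.
There are at most $q$ vertices of the form $\hat u$.
Let $y^0_v$ list the adjacencies of $v$ to them, divided by $\sqrt q$, and let $x^0_u$ be $\sqrt q$ times the unit vector of $\hat u$.
This shows $\nu(M_0)\leq\sqrt q$.
By Observation~\ref{obs:corners}, each row of $M-M_0$ has fewer than $q$ breaks.
Lemma~\ref{lem:dyadic} and~\eqref{eq:triangle} give
\begin{equation}\label{eq:whole}
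 \nu(M)=O(\sqrt q\log K).
\end{equation}

Now pair the vertices as $\{1,2\},\{3,4\},\dots$, and let $u'$ be the partner of $u$, with $k':=k$ if $k$ is odd.
Put $M^\pm(u,v):=(M(u,v)\pm M(u',v))/2$.
By Observation~\ref{obs:corners}, the rows of $M^-$ have at most $2q^2$ breaks in total.
Lemma~\ref{lem:dyadic} with $s=2q/K$ gives
\begin{equation}\label{eq:diff}
 \nu(M^-)=O(\sqrt{q/K}\log K).
\end{equation}

Let $\gamma$ be the size of the given factorization.
Replacing each $x_u$ with $(x_u+x_{u'})/2$ gives a factorization of $M^+$, of some size $\gamma_+$.
By the parallelogram law,
\[
 \frac1{4k}\sum_u\|x_u-x_{u'}\|^2=\gamma^2-\gamma_+^2\leq2\gamma(\gamma-\gamma_+).
\]
On the other hand, $M=M^++M^-$, so $\gamma-1\leq\nu(M)\leq\gamma_++\nu(M^-)$.
By~\eqref{eq:whole} and~\eqref{eq:diff}, and as $q/K\geq1$, the displayed quantity is at most
\[
 2(\nu(M)+1)(\nu(M^-)+1)=O\bigl(qK^{-1/2}\log^2K\bigr).
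\]
At least half of the $\lfloor k/2\rfloor\geq k/3$ pairs have squared distance at most twice the average.
\end{proof}

\subsection{Encoding the difference of a close pair}

We use the deterministic algorithm of Alon and Naor, combined with Grothendieck's inequality.

\begin{theorem}[\cite{AN06}]\label{thm:AN}
There are a rational constant $\beta\in(0,1]$ and a deterministic polynomial-time algorithm that, given a rational matrix $A$, finds signs $\xi_i,\eta_v\in\{-1,1\}$ such that
\[
 \sum_{i,v}A(i,v)\,\xi_i\eta_v\geq\beta\sum_{i,v}A(i,v)\langle z_i,y_v\rangle
\]
for all vectors $z_i,y_v$ of norm at most 1.
\end{theorem}

The proof of the next lemma is the standard analysis of boosting~\cite{FS97}.

\begin{lemma}\label{lem:boost}
Let $g\geq1$ be an integer and $K\geq2$.
Let $\Delta\in\{-1,0,1\}^{p\times k}$ satisfy $\Delta(i,v)=\langle z_i,y_v\rangle$ for some vectors with $\|z_i\|\leq g$ and $\|y_v\|\leq1$.
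Given $\Delta,g,K$, one can assign strings of length $O(g^2\log K)$ to the rows and columns, in deterministic time polynomial in $p,k,g,\log K$, with the following property.
A fixed rule applied to the strings of $i$ and $v$ returns $\Delta(i,v)\bmod2$ for all but at most $pk/K^2$ pairs $(i,v)$.
\end{lemma}
\begin{proof}
It suffices to test whether $\Delta(i,v)=1$ with at most $pk/(2K^2)$ errors, and then do the same for $-\Delta$.
Let $\sigma(i,v):=1$ if $\Delta(i,v)=1$, and $\sigma(i,v):=-1$ otherwise.
Then
\[
 \sigma(i,v)\,\bigl\langle(2z_i,-1),(y_v,1)\bigr\rangle=|2\Delta(i,v)-1|\geq1,
\]
and the two vectors have norms at most $\sqrt5g$ and $\sqrt2$.
Put $\theta:=\beta/(8g)$.
For any nonnegative rational weights $w(i,v)$, Theorem~\ref{thm:AN} applied to the matrix $(w(i,v)\sigma(i,v))$ therefore finds signs with
\[
 \sum_{i,v}w(i,v)\sigma(i,v)\xi_i\eta_v\geq2\theta\sum_{i,v}w(i,v).
\]

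Start with all weights equal to 1, and perform $T$ rounds.
In each round, find such signs, append $\xi_i$ to the string of row $i$ and $\eta_v$ to that of column $v$, and multiply $w(i,v)$ by $1-\theta\sigma(i,v)\xi_i\eta_v$.
The final total weight is at most $pk(1-2\theta^2)^T$.

The rule guesses $\sigma(i,v)$ by a majority vote among the $T$ products $\xi_i\eta_v$.
If it errs, at most half of the votes are correct, and the final weight of $(i,v)$ is at least $(1-\theta^2)^{T/2}$.
Since $1-2\theta^2\leq(1-\theta^2)^2$, there are at most $pk\,e^{-\theta^2T}$ errors.
Thus $T=O(g^2\log K)$ rounds suffice.
The weights remain rationals of polynomial bit length.
\end{proof}

\subsection{The encoder}

\begin{lemma}\label{lem:step}
Given a positive integer $q$ and a graph $H$ with $k\geq2q$ vertices, one can compute in deterministic polynomial time a reduction of $H$ to an induced subgraph with at most $23k/24$ vertices.
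If $c(H)<q^2$ and $k\leq q^2$, then its cost is $O(qK^{-1/2}\log^3K+\log k)$, where $K:=k/q$.
\end{lemma}
\begin{proof}
Compute a factorization by Observation~\ref{obs:sdp}.
For $i=1,\dots,p:=\lceil k/12\rceil$, choose two distinct unused vertices $a_i,b_i$ minimizing $\|x_{a_i}-x_{b_i}\|$.
The squared distances can be read from the Gram matrix.
Let $g$ be the least positive integer bounding the chosen distances.
It is polynomial in $k$, because $\nu(M)\leq\sqrt k$ (take the $y_v$ to be the standard basis).

Apply Lemma~\ref{lem:boost} to
\[
 \Delta(i,v):=M(a_i,v)-M(b_i,v)=\langle x_{a_i}-x_{b_i},y_v\rangle.
\]
At least $p/2\geq k/24$ rows $i$ have at most $2k/K^2$ errors.
For each such row, remove $a_i$ and set $\rho(a_i):=b_i$.
Let $\rho$ fix all other vertices.

Every vertex $u$ stores the numbers and column strings of $u$ and $\rho(u)$, and the rank of $\rho(u)$ among the remaining vertices.
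A removed vertex $a_i$ also stores the string of row $i$ and the set of columns where this row errs.
Now
\[
 M(u,v)-M(\rho(u),\rho(v))=\bigl[M(u,v)-M(\rho(u),v)\bigr]+\bigl[M(v,\rho(u))-M(\rho(v),\rho(u))\bigr].
\]
The first bracket is $\Delta(i,v)$ if $u$ is a removed vertex $a_i$, and zero otherwise.
The second is $\Delta(j,\rho(u))$ if $v$ is a removed vertex $a_j$, and zero otherwise.
The stored data determine both modulo 2 without error, so this is always a reduction.

Suppose that $c(H)<q^2$ and $k\leq q^2$.
Before each greedy choice, fewer than $k/6$ vertices have been used, so one of the pairs of Lemma~\ref{lem:close} is still available.
Hence $g^2=O(qK^{-1/2}\log^2K)$, and the row and column strings have length $O(qK^{-1/2}\log^3K)$.
By Observation~\ref{obs:standard}(c), an error set takes $O(qK^{-1}\log K+\log k)$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
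First keep one vertex from each class of equal rows of $M$, and map every vertex to the kept vertex of its class.
This map preserves all entries of $M$.
By Observation~\ref{obs:corners}, rows with the same value of $W$ are equal, so at most $c(G)+1$ vertices remain.
We thus have a reduction of cost $O(\log(c(G)+2))$.

For each $q\in[n+1]$, start from this subgraph, apply Lemma~\ref{lem:step} until fewer than $2q$ vertices remain, and finish with Observation~\ref{obs:standard}(b).
Every $q$ gives correct labels in polynomial time, and the decoder adds up the contributions of the successive reductions modulo 2.
Output the labeling of least maximum length.

Consider $q:=\lfloor\sqrt{c(G)}\rfloor+1$, which is at most $n+1$.
Every graph met has at most $c(G)+1\leq q^2$ vertices and, by Observation~\ref{obs:corners}, an order with fewer than $q^2$ corners.
So the cost bound of Lemma~\ref{lem:step} applies in every round.
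There are $O(\log(2q))$ rounds, and the $j$-th round from the end has $K\geq2(24/23)^{j-1}$.
As $K^{-1/2}\log^3K=O(K^{-1/4})$, the total length is
\[
 O\Bigl(q+\log^2(2q)+q\sum_{j\geq0}(23/24)^{j/4}\Bigr)=O\bigl(\sqrt{c(G)}+1\bigr).
\]
Both bounds of the theorem now follow from Lemma~\ref{lem:convert}.
\end{proof}

\end{document}
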